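\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\coll}{\mathrm{Col}}
\newcommand{\Lav}{\textsf{Lav}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\con}{{}^\frown}

\begin{document}

\title[Finite breadth and weak approximation]{Finite breadth, weak approximation,
and Ditor's problem at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ditor asked in 1984 whether there is a join-semilattice of breadth two and size
$\aleph_{\omega+1}$ all of whose principal ideals have size less than $\aleph_\omega$.
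Such a semilattice exists if $\Box_{\aleph_\omega}$ holds.
We prove that none exists under the P-ideal dichotomy, so the question is independent
of \textsf{ZFC}, relative to a supercompact cardinal.
Using a covering version of the weak approximation property, we then construct a model
in which, for every singular cardinal $\mu$, every join-semilattice of finite breadth whose
principal ideals have size less than $\mu$ has size at most $\mu$.
\end{abstract}

\maketitle

A join-semilattice has \emph{breadth at most $n$} if the join of any nonempty finite set
is already the join of at most $n$ of its members.
Ditor \cite{ditor} proved that if $S$ has breadth at most $n$ and all principal ideals of $S$
have size less than an infinite cardinal $\mu$, then $|S| \le \mu^{+(n-1)}$.
He showed that this bound is attained when $n = 2$ and $\mu$ is regular, and he asked whether
it is attained in the other cases.
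This leaves two smallest instances.
The first is $n = 3$ and $\mu = \omega$.
The second is $n = 2$ and $\mu = \aleph_\omega$:
\begin{quote}
Is there a join-semilattice of breadth two and size $\aleph_{\omega+1}$ whose principal
ideals all have size less than $\aleph_\omega$?
\end{quote}

Wehrung \cite{wehrung} gave consistent examples for the first instance.
Notaro \cite{notaro1} used square principles to show that the bound is always attained in $L$.
In particular, he proved that $\Box_{\aleph_\omega}$ gives a positive answer to the
question above.
More recently, Notaro \cite{notaro2} settled Ditor's problem on lower finite lattices using a
Mahlo cardinal.
There he leaves the problem at $\aleph_\omega$ open, and says that he expects it to be
independent.

In this paper we prove that it is.
The answer is negative under the P-ideal dichotomy, and hence under \textsf{PFA}.
Our main result goes considerably further.
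At a singular cardinal, it is consistent that increasing the breadth does not allow
any increase in size.

\begin{maintheorem}
It is consistent relative to infinitely many supercompact cardinals that every
join-semilattice of finite breadth whose principal ideals have size less than
$\aleph_\omega$ has size at most $\aleph_\omega$.
Relative to an inaccessible limit of supercompact cardinals, it is consistent that this
holds with every singular cardinal in place of $\aleph_\omega$.
\end{maintheorem}

The conclusion cannot be improved, since the ordinal $\mu$ is a semilattice of breadth one
whose principal ideals have size less than $\mu$.
Large cardinals cannot be avoided, since the conclusion implies that $\Box_{\aleph_\omega}$
fails.

Our proof of the main theorem has parallels with two ideas of Cox and Krueger \cite{coxkrueger},
whose weakly guessing models we use in Theorem \ref{guessing}.
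The first is to weaken the approximation and guessing properties so that they apply only to
objects whose proper initial segments are already known.
The second is to obtain such a weak approximation property from Laver's ideals, whose
positive sets contain a highly closed dense family.
Cox and Krueger put these ideals on the cardinals $\omega_n$ and build a Namba forcing from
them.
We use a similar hypothesis on $\mu^+$, where no Namba trees are needed.
The initial segments which arise from a semilattice are only \emph{covered} by known sets,
so we need a version of weak approximation with inclusion in place of equality.

The link with semilattices is a theorem of \textsf{ZFC}.
If $S$ has finite breadth and $\mu$ is singular, then for any $Y \subseteq S$ of size $\mu$,
fewer than $\mu$ elements of $S$ suffice to bound all of the bounded subsets of $Y$.
The resulting structure is a relative of the covering matrices of Viale \cite{viale}, and of the
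narrow systems studied by Magidor and Shelah \cite{magidorshelah} and Lambie-Hanson
\cite{lambiehanson}.
Our way of refuting it is modelled on their arguments.

\bigskip

The paper is arranged as follows.
Section 1 fixes terminology and states the results which we quote.
Section 2 extracts a narrow ideal from a semilattice of finite breadth.
Section 3 treats breadth two, first with weakly guessing models and then with the
P-ideal dichotomy.
Section 4 develops weak approximation relative to a narrow ideal.
Section 5 constructs the models for the main theorem.

\section{Background}

Familiarity with iterated forcing and with the lifting of elementary embeddings,
as presented in \cite{cummings}, will be needed only in Section 5.
A poset is \emph{$\sigma$-closed}, for a regular cardinal $\sigma$, if its descending sequences
of length less than $\sigma$ have lower bounds.
It is \emph{$\sigma$-directed closed} if its directed subsets of size less than $\sigma$ have lower
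bounds.
We will repeatedly use the fact that an unbounded subset of $\mu^+$ has a proper initial
segment of size $\mu$.

By a \emph{semilattice} we always mean a join-semilattice.
Let $S$ be a semilattice.
For $x \in S$ and $B \subseteq S$, write $\dn x = \{ y \in S : y \le x \}$ and
$\dn B = \bigcup \{ \dn x : x \in B \}$.
A subset of $S$ is \emph{bounded} if it is contained in $\dn x$ for some $x \in S$.
An \emph{order ideal} is a nonempty subset of $S$ which is closed downwards and under joins.

A finite set $F \subseteq S$ with at least two elements is \emph{independent} if no $x \in F$
lies below $\bigvee (F \setminus \{x\})$.
For $n \ge 1$, the breadth of $S$ is at most $n$ iff $S$ has no independent set of size $n+1$.

\begin{definition}
A semilattice $S$ is \emph{$\mu$-small} if $|\dn x| < \mu$ for all $x \in S$.
\end{definition}

Being $\mu$-small and having breadth at most $n$ both pass to subsemilattices.
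If $S$ is $\mu$-small, then the order ideal generated by a set of size $\mu$ has size $\mu$.

\begin{thm}[Notaro \cite{notaro1}]\label{square}
If $\Box_{\aleph_\omega}$ holds, then there is an $\aleph_\omega$-small semilattice of breadth two
and size $\aleph_{\omega+1}$.
\end{thm}

The next definition and lemma are \cite[Definition 3.1]{coxkrueger} and
\cite[Lemma 3.2]{coxkrueger}.

\begin{definition}
Let $\theta \ge \omega_2$ be regular, and let $N \prec H(\theta)$ have size $\omega_1$ with
$\omega_1 \subseteq N$.
Let $\lambda \in N$ be regular and uncountable, and put $\delta = \sup(N \cap \lambda)$.
Then $N$ is \emph{weakly $\lambda$-guessing} if every $f : \delta \to On$ such that
$f \restriction \beta \in N$ for cofinally many $\beta < \delta$ extends to a function in $N$ with
domain $\lambda$.
\end{definition}

\begin{lemma}[Cox--Krueger]\label{cofinality}
If $N$ is weakly $\lambda$-guessing, then $\sup(N \cap \lambda)$ has cofinality $\omega_1$.
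\end{lemma}

An \emph{ideal on a set $X$} is a family of subsets of $X$ which contains the finite sets and is
closed under subsets and finite unions.
An ideal $\mathcal I$ of countable sets is a \emph{P-ideal} if for any $a_n \in \mathcal I$,
$n < \omega$, there is $a \in \mathcal I$ such that each $a_n \setminus a$ is finite.
The \emph{P-ideal dichotomy} \textsf{PID} says that for any P-ideal $\mathcal I$ of countable
subsets of a set $X$, one of the following holds:
\begin{enumerate}
\item there is an uncountable $Y \subseteq X$ all of whose countable subsets are in $\mathcal I$;
\item $X$ is a countable union of sets which have no infinite subset in $\mathcal I$.
\end{enumerate}

\begin{thm}[Todor\v cevi\'c \cite{todorcevic}]
\textsf{PFA} implies \textsf{PID}.
In particular, \textsf{PID} is consistent relative to a supercompact cardinal.
\end{thm}

Finally, we need the absorption theorem for the L\'evy collapse;
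see \cite[Section 14]{cummings}.

\begin{thm}\label{absorption}
Let $\sigma < \kappa < \kappa'$, where $\sigma$ is regular and $\kappa'$ is inaccessible.
If $\q$ is a $\sigma$-closed poset of size less than $\kappa'$, then
$\q \times \coll(\sigma,[\kappa,\kappa'))$ is forcing equivalent to
$\coll(\sigma,[\kappa,\kappa'))$.
\end{thm}

\section{Finite breadth and narrow ideals}

In this section we prove two lemmas about arbitrary semilattices of finite breadth.
Each proof builds an independent set by choosing its members from the last to the first,
as in Kuratowski's free set theorem \cite{kuratowski}.

The first lemma says that the bounded subsets of a subsemilattice can all be bounded with the
help of a single element from outside.

\begin{lemma}\label{trace}
Let $S$ be a semilattice of finite breadth, and let $I$ be a nonempty subsemilattice of $S$.
Then there is $y \in S$ such that for all $z \in S$ there is $a \in I$ with
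$I \cap \dn z \subseteq \dn (a \vee y)$.
\end{lemma}

\begin{proof}
Let $S$ have breadth at most $n$, and suppose that there is no such $y$.
Starting with any $y_0 \in S$, choose $y_0 \le y_1 \le \cdots \le y_{n+1}$ so that for
$1 \le i \le n+1$ and all $a \in I$,
$$
I \cap \dn y_i \not\subseteq \dn (a \vee y_{i-1}).
$$
To obtain $y_i$, take some $z$ which shows that $y_{i-1}$ is not as required, and let
$y_i = z \vee y_{i-1}$.

Fix $a^* \in I$.
We choose $b_{n+1}, b_n, \ldots, b_1$ in $I$, in that order.
Given $b_l$ for $l > i$, the element $a_i = a^* \vee b_{i+1} \vee \cdots \vee b_{n+1}$ is in $I$.
So we can choose $b_i \in I \cap \dn y_i$ with
$$
b_i \not\le a_i \vee y_{i-1}.
$$
If $l > i$ then $b_l \le a_i$, and if $l < i$ then $b_l \le y_l \le y_{i-1}$.
Hence $b_i$ is not below the join of the remaining $b_l$.
Thus $\{ b_1, \ldots, b_{n+1} \}$ is an independent set of size $n+1$, a contradiction.
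\end{proof}

For $Y \subseteq S$, let $\cov(Y)$ be the least size of a set $B \subseteq S$ such that
$Y \subseteq \dn B$.
Of course $\cov(Y) \le |Y|$.

\begin{lemma}\label{singular}
Let $S$ be a semilattice of finite breadth and $\mu$ a singular cardinal.
If $Y \subseteq S$ and $|Y| \le \mu$, then $\cov(Y) < \mu$.
\end{lemma}

\begin{proof}
Let $S$ have breadth at most $n$, where $n \ge 1$, and suppose that $\cov(Y) = \mu$.
Then for every cardinal $\nu < \mu$ there is $Z \subseteq Y$ with $|Z| < \mu$ and $\cov(Z) > \nu$.
For otherwise, writing $Y$ as a union of $\cf(\mu)$ sets of size less than $\mu$,
we would have $\cov(Y) \le \nu \cdot \cf(\mu) < \mu$.

So we can choose subsets $Z_0, \ldots, Z_n$ of $Y$, each of size less than $\mu$, such that
$$
\cov(Z_i) > \nu_i := \omega + |Z_0| + \cdots + |Z_{i-1}|.
$$
Now choose $b_n, \ldots, b_0$, in that order.
Given $b_l$ for $l > i$, let $B_i$ be the subsemilattice generated by
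$$
Z_0 \cup \cdots \cup Z_{i-1} \cup \{ b_{i+1}, \ldots, b_n \}.
$$
Since $|B_i| \le \nu_i$, there is $b_i \in Z_i \setminus \dn B_i$.
The join of the elements $b_l$ for $l \ne i$ belongs to $B_i$.
Therefore $\{ b_0, \ldots, b_n \}$ is an independent set of size $n+1$, a contradiction.
\end{proof}

\begin{corollary}\label{few}
Let $S$ be a semilattice of finite breadth, $\mu$ a singular cardinal, and $Y$ a subset of $S$ of
size at most $\mu$.
Then there is $B \subseteq S$ with $|B| < \mu$ such that every bounded subset of $Y$ is
contained in $\dn b$ for some $b \in B$.
\end{corollary}

\begin{proof}
Let $I$ be a nonempty subsemilattice of size at most $\mu$ which contains $Y$, and fix $y$ as in
Lemma \ref{trace}.
By Lemma \ref{singular}, fix $B_0$ of size less than $\mu$ with $I \subseteq \dn B_0$.
Let $B = \{ b \vee y : b \in B_0 \}$.
A bounded subset of $Y$ is contained in $\dn (a \vee y)$ for some $a \in I$,
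and $a \le b$ for some $b \in B_0$.
\end{proof}

\begin{definition}
Let $\lambda$ be a regular uncountable cardinal and $\nu < \lambda$ an infinite cardinal.
An ideal $\J$ on $\lambda$ is \emph{$\nu$-narrow} if for every $\beta < \lambda$, the family
$\J \cap P(\beta)$ has a $\subseteq$-cofinal subfamily of size at most $\nu$.
\end{definition}

Suppose that $S$ is a $\mu$-small semilattice and $\vec s = \langle s_\alpha : \alpha < \mu^+ \rangle$
is a one-to-one sequence in $S$.
Define
$$
\J(\vec s) = \{ A \subseteq \mu^+ : \{ s_\alpha : \alpha \in A \} \text{ is bounded in } S \}.
$$
This is an ideal on $\mu^+$, and each of its members has size less than $\mu$.

\begin{proposition}\label{narrow}
Let $\mu$ be singular, and suppose that there is a $\mu$-small semilattice of finite breadth and
size greater than $\mu$.
Then for some infinite $\nu < \mu$ there is a $\nu$-narrow ideal on $\mu^+$ whose members all
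have size less than $\mu$.
\end{proposition}

\begin{proof}
Let $\J = \J(\vec s)$, for any one-to-one sequence $\vec s$ of length $\mu^+$ in the semilattice.
For $\beta < \mu^+$, let $\nu_\beta$ be the least size of a cofinal subfamily of $\J \cap P(\beta)$.
By Corollary \ref{few}, $\nu_\beta < \mu$.
If $\alpha < \beta$ then $\nu_\alpha \le \nu_\beta$, since we can intersect the members of a cofinal
subfamily with $\alpha$.
Some value is taken by $\nu_\beta$ for unboundedly many $\beta < \mu^+$, and this value bounds all
of the others.
\end{proof}

\section{Breadth two and weak guessing}

When the breadth is two, the bounded subsets of a proper order ideal are controlled by a
linear ordering.
The first clause of the next lemma is the observation behind Ditor's bound.

\begin{lemma}\label{linear}
Let $\mu$ be singular, and let $S$ be a $\mu$-small semilattice of breadth at most two.
Let $I$ be an order ideal of size $\mu$, and let $x \in S \setminus I$.
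For $a, b \in I$, write $a \preceq b$ if $a \vee x \le b \vee x$.
Then:
\begin{enumerate}
\item $\preceq$ is a linear preordering of $I$;
\item if $z \ge x$, then $I \cap \dn z$ is a proper initial segment of $(I,\preceq)$;
\item $(I,\preceq)$ has a cofinal subset of size $\cf(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a, b \in I$, then $x \not\le a \vee b$, since $a \vee b \in I$.
As $\{a,b,x\}$ is not an independent set of size three, either $a \le b \vee x$ or $b \le a \vee x$.

(2) If $a \preceq b$ and $b \le z$, then $a \le b \vee x \le z$.
The segment is proper because it has size less than $\mu$.

(3) For $b \in I$, the set $J_b = \{ a \in I : a \preceq b \}$ equals $I \cap \dn (b \vee x)$, so it
has size less than $\mu$.
If each $J_b$ had size at most $\nu$, for a fixed infinite $\nu < \mu$, then by linearity $I$ would
have size at most $\nu^+ < \mu$.
So there is $B \subseteq I$ of size $\cf(\mu)$ with $\sup \{ |J_b| : b \in B \} = \mu$.
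Given $a \in I$, choose $b \in B$ with $|J_b| > |J_a|$.
Then $a \preceq b$.
\end{proof}

\begin{corollary}\label{narrowtwo}
Let $\mu$ be singular, and suppose that there is a $\mu$-small semilattice of breadth at most two
and size greater than $\mu$.
Then there is a $\cf(\mu)$-narrow ideal on $\mu^+$ whose members all have size less than $\mu$.
\end{corollary}

\begin{proof}
Consider $\J(\vec s)$ as before, and let $\beta < \mu^+$.
Fix an order ideal $I$ of size $\mu$ which contains $\{ s_\alpha : \alpha < \beta \}$, an element
$x \notin I$, and a cofinal set $B$ as in Lemma \ref{linear}(3).
For any $z$, the set $I \cap \dn (z \vee x)$ is a proper initial segment of $(I,\preceq)$,
so it is contained in $\dn (b \vee x)$ for some $b \in B$.
Hence the sets $\{ \alpha < \beta : s_\alpha \le b \vee x \}$, for $b \in B$, are cofinal in
$\J(\vec s) \cap P(\beta)$.
\end{proof}

For well-founded semilattices, the initial segments in Lemma \ref{linear} can be identified
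exactly inside an elementary substructure.
So weak guessing applies directly.

\begin{thm}\label{guessing}
Let $\mu$ be a singular cardinal of cofinality $\omega$, and let $\theta > \mu^+$ be regular.
Suppose that stationarily many $N \in P_{\omega_2}(H(\theta))$ are weakly $\mu^+$-guessing.
Then every well-founded $\mu$-small semilattice of breadth at most two has size at most $\mu$.
\end{thm}

\begin{proof}
Let $\lambda = \mu^+$.
If the theorem fails, then there is a counterexample $S$ of size exactly $\lambda$.
Enumerate it without repetitions as $\vec s = \langle s_\alpha : \alpha < \lambda \rangle$, and let
$I_\beta = \{ s_\alpha : \alpha < \beta \}$.
The set $C$ of all $\beta \in [\mu,\lambda)$ such that $I_\beta$ is an order ideal is a club.
For $\beta \in C$, let $\preceq_\beta$ be the preordering of $I_\beta$ given by Lemma \ref{linear}
with $x = s_\beta$.

Fix a weakly $\lambda$-guessing $N \prec H(\theta)$ which contains $\mu$, $S$, and $\vec s$.
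Let $\delta = \sup(N \cap \lambda)$.
Then $C \cap N$ is cofinal in $\delta$, so $\delta \in C$.
By Lemma \ref{linear}(3), $I_\delta$ is a countable union of bounded sets.
By Lemma \ref{cofinality}, $\cf(\delta) = \omega_1$.
So there is $z \in S$ such that
$$
E = \{ \beta \in C \cap N : s_\beta \le z \}
$$
is cofinal in $\delta$.

Consider $\beta \in E$.
The set $I_\beta \cap \dn z$ is a proper initial segment of $(I_\beta,\preceq_\beta)$.
By elementarity, $N$ contains a countable cofinal subset of $(I_\beta,\preceq_\beta)$.
Hence $(N \cap I_\beta) \setminus \dn z$ is nonempty.
Since $S$ is well-founded, this set has a $\preceq_\beta$-least member $a_\beta$.
Let
$$
A_\beta = \{ \alpha < \beta : a_\beta \not\preceq_\beta s_\alpha \}.
$$
Then $A_\beta \in N$.
Also $|A_\beta| < \mu$, since $s_\alpha \le a_\beta \vee s_\beta$ for all $\alpha \in A_\beta$.
By the choice of $a_\beta$,
$$
N \cap A_\beta = \{ \alpha \in N \cap \beta : s_\alpha \le z \}.
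$$

It follows that if $\beta < \gamma$ are in $E$, then $A_\beta$ and $A_\gamma \cap \beta$ are members of
$N$ which have the same intersection with $N$.
So they are equal.
Let $f : \delta \to 2$ be the characteristic function of $\bigcup \{ A_\beta : \beta \in E \}$.
Then $f \restriction \beta \in N$ for all $\beta \in E$.
Fix $g \in N$ with domain $\lambda$ which extends $f$, and let $A = \{ \alpha < \lambda : g(\alpha) = 1 \}$.

Since $E \subseteq A \cap N$, elementarity implies that $A$ is unbounded in $\lambda$.
For $\alpha \in N \cap \lambda$, the set $A \cap \alpha$ is contained in some $A_\beta$, and so has size
less than $\mu$.
By elementarity this is true for all $\alpha < \lambda$, which is impossible.
\end{proof}

In general the initial segments of $\preceq_\beta$ need not be identifiable in $N$, and only the
covering information of Corollary \ref{narrowtwo} is available.
This is enough under \textsf{PID}.
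The argument is an adaptation of Viale's proof that \textsf{PID} implies the singular cardinal
hypothesis \cite{viale}.

\begin{thm}\label{pid}
Assume \textsf{PID}, and let $\mu$ be a singular cardinal of cofinality $\omega$.
Then every $\mu$-small semilattice of breadth at most two has size at most $\mu$.
\end{thm}

\begin{proof}
Suppose not.
By Corollary \ref{narrowtwo}, fix an $\omega$-narrow ideal $\J$ on $\mu^+$ whose members have size
less than $\mu$.
For $\beta < \mu^+$, fix a $\subseteq$-increasing sequence $\langle K(\beta,m) : m < \omega \rangle$
which is cofinal in $\J \cap P(\beta)$.
Its union is $\beta$.
Let $\mathcal I$ be the ideal of countable subsets of $\mu^+$ which have finite intersection with
every member of $\J$.
A countable set $a \subseteq \beta$ is in $\mathcal I$ iff $a \cap K(\beta,m)$ is finite for all $m$.

Given $a_n \in \mathcal I$ for $n < \omega$, fix $\beta$ which contains all of them as subsets.
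Then $\bigcup_n (a_n \setminus K(\beta,n))$ is in $\mathcal I$, and it contains all but finitely many
members of each $a_n$.
So $\mathcal I$ is a P-ideal.

Any $Y \subseteq \mu^+$ of size $\omega_1$ is contained in some $\beta < \mu^+$, and so has infinite
intersection with some $K(\beta,m)$.
Thus the first alternative of \textsf{PID} fails.
By the second alternative, there is an unbounded $A \subseteq \mu^+$ with no infinite subset in
$\mathcal I$.
Fix $\beta$ with $|A \cap \beta| = \mu$, and for each $m$ choose
$\alpha_m \in (A \cap \beta) \setminus K(\beta,m)$.
Then $\{ \alpha_m : m < \omega \}$ is an infinite subset of $A$ which is in $\mathcal I$,
a contradiction.
\end{proof}

\begin{corollary}
Relative to a supercompact cardinal, the existence of an $\aleph_\omega$-small semilattice of
breadth two and size $\aleph_{\omega+1}$ is independent of \textsf{ZFC}.
\end{corollary}

\begin{proof}
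Such a semilattice exists in $L$ by Theorem \ref{square}, and none exists under \textsf{PID} by
Theorem \ref{pid}.
\end{proof}

\section{Laver ideals and weak approximation}

For larger breadth, Proposition \ref{narrow} gives no control over $\nu$ other than $\nu < \mu$.
So we need a method which handles every such $\nu$.
Throughout this section, $\lambda$ is a regular uncountable cardinal and $\nu < \lambda$ is an
infinite cardinal.
When $\J$ is a $\nu$-narrow ideal on $\lambda$, we fix for each $\beta < \lambda$ a sequence
$\langle K(\beta,i) : i < \nu \rangle$ which is cofinal in $\J \cap P(\beta)$.

Recall from \cite{coxkrueger} that a poset has the weak $\lambda$-approximation property if it adds
no new function from $\lambda$ to the ordinals whose proper initial segments are all in the ground
model.
Here is the covering version which we need.

\begin{definition}
Let $\J$ be an ideal on $\lambda$.
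A set $A \subseteq \lambda$, possibly in a generic extension, is \emph{locally in $\J$} if for every
$\beta < \lambda$, $A \cap \beta$ is contained in a member of $\J$.

A poset has the \emph{weak $\J$-approximation property} if it forces that every set which is
locally in $\J$ is contained in a ground model set which is locally in $\J$.
\end{definition}

The next proof uses a tree of conditions, as in Silver's lemma on branches added by closed forcing.

\begin{proposition}\label{approximation}
Suppose that $\nu^{<\nu} < \lambda$ and $\J$ is a $\nu$-narrow ideal on $\lambda$.
Then every $\nu^+$-closed poset has the weak $\J$-approximation property.
\end{proposition}

\begin{proof}
Let $\p$ be $\nu^+$-closed, and let $p$ force that $\dot A$ is locally in $\J$.
For $q \le p$, define
$$
A_q = \{ \alpha < \lambda : \exists r \le q \ (r \Vdash \alpha \in \dot A) \}.
$$
Since $q$ forces that $\dot A \subseteq A_q$, it suffices to find $q \le p$ such that $A_q$ is locally
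in $\J$.

Suppose that there is no such $q$.
For each $q \le p$, fix $\beta(q) < \lambda$ with $A_q \cap \beta(q) \notin \J$.
For each $i < \nu$, choose
$$
\alpha(q,i) \in (A_q \cap \beta(q)) \setminus K(\beta(q),i),
$$
and a condition $r(q,i) \le q$ which forces that $\alpha(q,i) \in \dot A$.

Define conditions $q_s$, for $s \in {}^{<\nu}\nu$, by recursion on the length of $s$.
Let $q_\emptyset = p$ and $q_{s \con i} = r(q_s,i)$.
If $s$ has limit length, let $q_s$ be a lower bound of the conditions $q_t$, for $t$ a proper
initial segment of $s$.
Since $\nu^{<\nu} < \lambda$, there is $\beta^* < \lambda$ above all of the ordinals $\beta(q_s)$.

Now we define a function $b : \nu \to \nu$ by recursion.
Let $j < \nu$, and suppose that $s = b \restriction j$ has been defined.
The set $K(\beta^*,j) \cap \beta(q_s)$ is in $\J \cap P(\beta(q_s))$, so there is $i < \nu$ with
$$
K(\beta^*,j) \cap \beta(q_s) \subseteq K(\beta(q_s),i).
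$$
Let $b(j) = i$.
Then $\alpha(q_s,i) \in \beta^* \setminus K(\beta^*,j)$, and therefore
$$
q_{b \restriction (j+1)} \Vdash \dot A \cap \beta^* \not\subseteq K(\beta^*,j).
$$

Let $q^*$ be a lower bound of $\langle q_{b \restriction j} : j < \nu \rangle$.
Then $q^*$ forces that $\dot A \cap \beta^*$ is not contained in any of the sets $K(\beta^*,j)$,
and hence is not contained in any member of $\J$.
This contradicts the choice of $p$.
\end{proof}

Next we isolate the property of Laver's ideals which produces an unbounded set that is locally in
$\J$.

\begin{definition}
Let $\Lav(\lambda,\nu)$ be the statement that some $\nu^+$-closed poset forces that there is a proper
filter $U$ on the Boolean algebra $P(\lambda)^V$ with the following property.
Whenever $\langle X_i : i < \nu \rangle \in V$ is a sequence of subsets of $\lambda$ whose union contains
a final segment of $\lambda$, some $X_i$ is in $U$.
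\end{definition}

Ideals of the kind used in \cite[Assumption 6.10]{coxkrueger} give instances of this statement.
Namely, suppose that $I$ is a proper $\nu^+$-complete ideal on $\lambda$ which contains the bounded
sets, and that $P$ is a dense subset of $(I^+,\subseteq)$ which is $\nu^+$-closed.
Given $A \in P$ and a sequence $\langle X_i : i < \nu \rangle$ as above, some $A \cap X_i$ is in $I^+$,
and so contains a member of $P$.
Hence a generic filter on $P$ generates a filter $U$ as required.
In particular, $\Lav(\lambda,\nu)$ holds if $\lambda$ carries a uniform $\nu^+$-complete ultrafilter.

\begin{proposition}\label{unbounded}
Assume $\Lav(\lambda,\nu)$ and $\nu^{<\nu} < \lambda$.
If $\J$ is a $\nu$-narrow ideal on $\lambda$, then there is an unbounded subset of $\lambda$ all of whose
proper initial segments are in $\J$.
\end{proposition}

\begin{proof}
Let $\p$ witness $\Lav(\lambda,\nu)$, let $G$ be a generic filter on $\p$, and fix $U$ in $V[G]$ as in
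the definition.
For $\alpha < \lambda$ and $i < \nu$, let
$$
X(\alpha,i) = \{ \gamma < \lambda : \alpha \in K(\gamma,i) \}.
$$
Since $\{\alpha\} \in \J$, every $\gamma > \alpha$ belongs to $X(\alpha,i)$ for some $i$.
So $\lambda$ is the union of the sets
$$
A_i = \{ \alpha < \lambda : X(\alpha,i) \in U \}, \qquad i < \nu.
$$
As $\p$ adds no new $\nu$-sequences of ordinals, $\cf(\lambda) > \nu$ in $V[G]$.
Fix $i$ such that $A_i$ is unbounded in $\lambda$.

We claim that $A_i$ is locally in $\J$.
Let $\beta < \lambda$.
For $k < \nu$, let
$$
Y_k = \{ \gamma < \lambda : K(\gamma,i) \cap \beta \subseteq K(\beta,k) \}.
$$
The sequence $\langle Y_k : k < \nu \rangle$ is in $V$ and its union is $\lambda$, so some $Y_k$ is in $U$.
If $\alpha \in A_i \cap \beta$, then there is $\gamma \in X(\alpha,i) \cap Y_k$, and it follows that
$\alpha \in K(\beta,k)$.
Thus $A_i \cap \beta \subseteq K(\beta,k)$, which proves the claim.

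By Proposition \ref{approximation}, $A_i$ is contained in a set $A \in V$ which is locally in $\J$.
Then $A$ is unbounded, and its proper initial segments are in $\J$.
\end{proof}

\begin{thm}\label{bound}
Let $\mu$ be a singular strong limit cardinal, and assume that $\Lav(\mu^+,\nu)$ holds for all infinite
$\nu < \mu$.
Then every $\mu$-small semilattice of finite breadth has size at most $\mu$.
\end{thm}

\begin{proof}
Otherwise, by Proposition \ref{narrow}, there are $\nu < \mu$ and a $\nu$-narrow ideal $\J$ on $\mu^+$
whose members have size less than $\mu$.
Since $\nu^{<\nu} < \mu$, Proposition \ref{unbounded} gives an unbounded subset of $\mu^+$ whose proper
initial segments are all in $\J$.
But one of these initial segments has size $\mu$.
\end{proof}

\begin{corollary}
If $\mu$ is a singular limit of strongly compact cardinals, then every $\mu$-small semilattice of finite
breadth has size at most $\mu$.
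\end{corollary}

\begin{proof}
For each $\nu < \mu$, there is a uniform $\nu^+$-complete ultrafilter on $\mu^+$.
\end{proof}

\section{The main theorem}

It remains to arrange the hypothesis of Theorem \ref{bound} at small singular cardinals.
The forcing is the iterated L\'evy collapse used by Magidor \cite{magidor}.
The next lemma is a standard lifting argument, which we include in the form we need.

\begin{lemma}\label{lift}
Let $\sigma$ be regular and uncountable, and let $\kappa > \sigma$ be supercompact.
Let $\dot \q$ be a $\coll(\sigma,{<}\kappa)$-name for a $\kappa$-directed closed poset.
Then $\coll(\sigma,{<}\kappa) * \dot \q$ forces that $\Lav(\lambda,\nu)$ holds for all regular
$\lambda \ge \kappa$ and all infinite cardinals $\nu < \sigma$.
\end{lemma}

\begin{proof}
Let $G * H$ be generic, let $W = V[G][H]$, and let $\lambda \ge \kappa$ be regular in $W$.
In $V$, fix $\chi \ge \lambda$ with $\dot \q \in H(\chi)$, and an elementary embedding $j : V \to M$ with
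critical point $\kappa$ such that $j(\kappa) > \chi$ and ${}^\chi M \subseteq M$.
Let $\mathbb R = \coll(\sigma,[\kappa,j(\kappa)))$.
The models $V$, $M$, $M[G]$, and $W$ have the same sequences of ordinals of length less than $\sigma$.
So they compute the same poset $\mathbb R$, and it is $\sigma$-closed in $W$.

Let $R$ be a $W$-generic filter on $\mathbb R$.
By Theorem \ref{absorption} applied in $M[G]$, the poset $\q \times \mathbb R$ is forcing equivalent to
$\mathbb R$.
Hence $M[G][H][R] = M[G^*]$ for some $M$-generic filter $G^*$ on $\coll(\sigma,{<}j(\kappa))$ whose
restriction to $\coll(\sigma,{<}\kappa)$ is $G$.
So $j$ lifts to an embedding $j : V[G] \to M[G^*]$.

The model $M[G^*]$ contains $H$, and by the closure of $M$ it contains $j \restriction \q$.
Thus in $M[G^*]$, $j[H]$ is a directed subset of $j(\q)$ of size less than $j(\kappa)$, and it has a lower
bound $q$.
Let $H^*$ be a $W[R]$-generic filter on $j(\q)$ which contains $q$.
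Then $j$ lifts to an embedding $j : W \to M[G^*][H^*]$.
Since $W[R]$ has no new sequences of ordinals of length less than $\sigma$, the model $M[G^*]$ is closed in
$W[R]$ under sequences of length less than $\sigma$.
So $j(\q)$ is $\sigma$-closed in $W[R]$.
It follows that $W[R][H^*]$ is an extension of $W$ by a $\sigma$-closed poset.

Let $\delta = \sup j[\lambda]$.
In $M$, the set $j[\lambda]$ has size $\lambda$ and $j(\lambda)$ is a regular cardinal above $\lambda$.
So $\delta < j(\lambda)$.
Define
$$
U = \{ X \in P(\lambda)^W : \delta \in j(X) \}.
$$
This is a proper filter which contains every final segment of $\lambda$.
If $\nu < \sigma$ and $\langle X_i : i < \nu \rangle \in W$, then
$j(\bigcup_{i<\nu} X_i) = \bigcup_{i<\nu} j(X_i)$, since $\nu < \kappa$.
Hence $U$ witnesses $\Lav(\lambda,\nu)$ in $W$.
\end{proof}

We can now prove both parts of the main theorem at once.
For the first part, let $\Lambda = \omega$, and assume that there are infinitely many supercompact cardinals.
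For the second, let $\Lambda$ be an inaccessible limit of supercompact cardinals.
Let $\kappa_0 = \omega_1$.
For $\alpha < \Lambda$, let $\kappa_{\alpha+1}$ be the least supercompact cardinal above $\kappa_\alpha$.
For limit $\delta \le \Lambda$, let $\kappa_\delta = \sup_{\alpha<\delta} \kappa_\alpha$.
In the second case, $\kappa_\Lambda = \Lambda$.

Define a forcing iteration $\langle \p_\alpha, \dot \q_\beta : \alpha \le \Lambda, \ \beta < \Lambda \rangle$ by letting
$$
\Vdash_{\p_\alpha} \dot \q_\alpha = \coll(\sigma_\alpha,{<}\kappa_{\alpha+1}),
$$
where $\sigma_\alpha$ is the least regular cardinal of $V^{\p_\alpha}$ which is at least $\kappa_\alpha$.
We take inverse limits at all limit stages, except that we take the direct limit at $\Lambda$ when $\Lambda$
is inaccessible.
The usual factorization of such an iteration shows that for all $\alpha < \Lambda$:
\begin{enumerate}
\item $|\p_\alpha| < \kappa_{\alpha+1}$;
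\item $\p_{\alpha+1}$ is $\kappa_{\alpha+1}$-c.c., and has a dense subset of size $\kappa_{\alpha+1}$;
\item $\p_{\alpha+1}$ forces that the rest of the iteration is $\kappa_{\alpha+1}$-directed closed.
\end{enumerate}

Let $W$ be a generic extension by $\p_\Lambda$.
By (2) and (3), each $\kappa_{\alpha+1}$ is regular in $W$, so $\sigma_{\alpha+1} = \kappa_{\alpha+1}$.
Moreover, $2^{\kappa_{\alpha+1}} \le \kappa_{\alpha+2}$ in $W$.
The only possible cardinal of $W$ strictly between $\kappa_\alpha$ and $\kappa_{\alpha+1}$ is $\sigma_\alpha$.
Therefore $\kappa_\omega = \aleph_\omega$ in $W$.
Also, every singular cardinal of $W$ which is at most $\kappa_\Lambda$ has the form $\kappa_\delta$ for a limit
ordinal $\delta$, and is a strong limit.

Let $\mu = \kappa_\delta$ be such a cardinal, and let $\nu < \mu$ be an infinite cardinal of $W$.
Choose a successor ordinal $\alpha < \delta$ with $\nu < \kappa_\alpha$.
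By (1), $\kappa_{\alpha+1}$ is still supercompact in $V^{\p_\alpha}$.
By (3), $W$ is an extension of $V^{\p_\alpha}$ by $\coll(\kappa_\alpha,{<}\kappa_{\alpha+1})$ followed by a
$\kappa_{\alpha+1}$-directed closed poset.
Applying Lemma \ref{lift} in $V^{\p_\alpha}$, we see that $W$ satisfies $\Lav(\mu^+,\nu)$.
By Theorem \ref{bound}, every $\mu$-small semilattice of finite breadth in $W$ has size at most $\mu$.

When $\Lambda = \omega$, this is the first part of the main theorem.
When $\Lambda$ is inaccessible, (2) and (3) imply that $\Lambda$ has cofinality at least $\kappa_{\alpha+1}$ in $W$ for
every $\alpha < \Lambda$.
So $\Lambda$ is still inaccessible, and $(V_\Lambda)^W$ is a model of \textsf{ZFC} in which the conclusion holds at
every singular cardinal.
This completes the proof of the main theorem.

\bigskip

The theorem can also be read as a statement about free sets in algebras with finitary operations.

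\begin{corollary}
Suppose that $\mu$ is singular and every $\mu$-small semilattice of finite breadth has size at most $\mu$.
Let $\mathfrak A$ be an algebra of size greater than $\mu$ whose finitely generated subalgebras have size less
than $\mu$.
Then for every $n \ge 1$, $\mathfrak A$ has $n+1$ elements none of which lies in the subalgebra generated by the
others.
\end{corollary}

\begin{proof}
The finitely generated subalgebras form a $\mu$-small semilattice of size greater than $\mu$.
If the conclusion fails for $n$, then every finite set generates the same subalgebra as one of its subsets of size
at most $n$.
So this semilattice has breadth at most $n$, a contradiction.
\end{proof}

The following questions remain open to us.
\begin{enumerate}
\item Does \textsf{PID}, or Martin's maximum, rule out an $\aleph_\omega$-small semilattice of breadth three and size
$\aleph_{\omega+1}$?
\item Is Theorem \ref{guessing} true without the assumption of well-foundedness?
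\item Does the converse of Proposition \ref{narrow} hold?
\item Can the first part of the main theorem be obtained from a single supercompact cardinal?
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{coxkrueger}
S.~Cox and J.~Krueger.
\newblock Namba forcing, weak approximation, and guessing.
\newblock {\em J. Symbolic Logic}, 83(4):1539--1565, 2018.

\bibitem{cummings}
J.~Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of Set Theory}, pages 775--883. Springer, Dordrecht, 2010.

\bibitem{ditor}
S.~Z. Ditor.
\newblock Cardinality questions concerning semilattices of finite breadth.
\newblock {\em Discrete Math.}, 48(1):47--59, 1984.

\bibitem{kuratowski}
C.~Kuratowski.
\newblock Sur une caract\'erisation des alephs.
\newblock {\em Fund. Math.}, 38:14--17, 1951.

\bibitem{lambiehanson}
C.~Lambie-Hanson.
\newblock Squares and narrow systems.
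\newblock {\em J. Symbolic Logic}, 82(3):834--859, 2017.

\bibitem{magidor}
M.~Magidor.
\newblock Reflecting stationary sets.
\newblock {\em J. Symbolic Logic}, 47(4):755--771, 1982.

\bibitem{magidorshelah}
M.~Magidor and S.~Shelah.
\newblock The tree property at successors of singular cardinals.
\newblock {\em Arch. Math. Logic}, 35(5--6):385--404, 1996.

\bibitem{notaro1}
L.~Notaro.
\newblock Ladders and squares.
\newblock Preprint.

\bibitem{notaro2}
L.~Notaro.
\newblock A solution to {D}itor's problem.
\newblock Preprint, arXiv:2606.28844, 2026.

\bibitem{todorcevic}
S.~Todor\v cevi\'c.
\newblock A dichotomy for {P}-ideals of countable sets.
\newblock {\em Fund. Math.}, 166(3):251--267, 2000.

\bibitem{viale}
M.~Viale.
\newblock A family of covering properties.
\newblock {\em MLQ Math. Log. Q.}, 54(3):221--238, 2008.

\bibitem{wehrung}
F.~Wehrung.
\newblock Large semilattices of breadth three.
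\newblock {\em Fund. Math.}, 208(1):1--21, 2010.

\end{thebibliography}

\end{document}
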